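\documentclass[12pt, reqno]{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Characterization of $\Z$-equivariantly formal torus actions with arbitrary stabilizers}
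\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $\Z$-equivariantly formal actions of complexity one in general position by the homology of their orbit spaces, in every dimension and with no assumption on the stabilizers. In particular, the orbit space of such an action is always an integral homology sphere. We deduce this from an orbit space criterion for equivariant formality over $\Z$ which applies to every smooth torus action on a closed manifold. The criterion takes a simpler form in complexity at most two, and this simpler form fails in every higher complexity. We also show that the orbit space of a $j$-independent, $\Z$-equivariantly formal action is $(j+1)$-acyclic over $\Z$, even if there are disconnected stabilizers.
\end{abstract}

\section{Introduction}
Masuda and Panov \cite{MP06} proved that the odd integral cohomology of a torus manifold vanishes exactly when the action is locally standard and the orbit space is face-acyclic. Ayzenberg and Masuda \cite{AM25} found the analogue for actions of $T^{n-1}$ on $2n$-manifolds in general position, where the orbit space is a homology sphere. Over $\Z$, their results require connected stabilizers.

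Wardenski \cite{W24} allowed disconnected stabilizers, as long as the action is locally standard. He gave a sufficient condition for equivariant formality over $\Z$, and proved that it is necessary for $2n=6$ and $2n\geq 10$, assuming that near a point with finite stabilizer no other non-trivial stabilizer occurs. The case $2n=8$ is left open in \cite[Section 8]{W24}.

Our first goal is to remove both restrictions. We write $X^*$ for the orbit space of a $T$-space $X$, $M_k$ for the union of the orbits of dimension at most $k$ in $M$, and $\Z_p$ for $\Z/p\Z$. All manifolds in this introduction are closed and connected, and all actions are smooth and effective.

\begin{theorem}\label{main}
Let $T=T^{n-1}$ act in general position on an oriented manifold $M$ of dimension $2n\geq 4$. Then $H^{\odd}(M;\Z)=0$ if and only if the following conditions hold.
\begin{enumerate}
\item For every prime $p$ and every non-trivial finite $p$-subgroup $H\subset T$, each component $Y$ of $M^H$ contains a $T$-fixed point, and $Y^*$ is acyclic over $\Z_p$.
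\item $M_{n-2}^*$ is $(n-3)$-acyclic over $\Z$.
\item $M^*$ has the integral homology of $S^{n+1}$.
\end{enumerate}
In this case $M^*$ is a topological manifold. It is homeomorphic to $S^{n+1}$ if $M$ is simply connected.
\end{theorem}

The restriction to $p$-subgroups matters. In every dimension $2n\geq 6$ there are equivariantly formal actions in general position for which a component of $M^{\Z_6}$ has no fixed point (Example \ref{ex1}). These satisfy the hypotheses of neither the sufficient nor the necessary condition in \cite{W24}.

The necessity of the conditions comes from a statement about actions of any complexity.

\begin{theorem}\label{acyclic}
Let a torus act on an oriented manifold $M$ with $H^{\odd}(M;\Z)=0$.
\begin{enumerate}
\item The group $H^i(M_k^*,M_{k-1}^*;\Z)$ is free abelian, and it vanishes unless $i-k$ is even and non-negative.
\item If the action is $j$-independent, $j\geq 1$, then $M^*$ is $(j+1)$-acyclic and $M_k^*$ is $\min(k-1,j+1)$-acyclic over $\Z$.
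\end{enumerate}
\end{theorem}

The second statement was known over $\Q$, and over $\Z$ for connected stabilizers; see \cite[Theorem 2]{AM25} and \cite[Proposition 3.11]{AMS23}. Connectedness enters there, as in the recent paper \cite{GS26}, through the integral Atiyah--Bredon sequence, which is exact only under restrictions on the stabilizers \cite{FP11}.

Our second goal is a criterion for all torus actions. Fix a prime $p$. A \emph{$p$-face} of $M$ is a component $Y$ of $M^H$, where $H\subset T$ is a finite, possibly trivial, $p$-subgroup. Let $T_Y$ be the kernel of the action on $Y$, and put $\rk Y=\dim T/T_Y$. For a set $I$ of subgroups of order $p$ in $T/T_Y$, let $Y^I$ be their common fixed set. Let $Y_{\sing}$ be the union of the $Y^I$ with $I\neq\emptyset$, and $\mathring Y=Y\setminus Y_{\sing}$. We put
\begin{equation}\label{defL}
L^q(I)=\varinjlim_U H^q(U\cap \mathring Y^*;\Z_p),\qquad \cL^{s,q}(Y)=\bigoplus_{|I|=s}L^q(I)\quad(s\geq 0),
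\end{equation}
where $U$ runs through the open neighborhoods of $(Y^I)^*$ in $Y^*$. Alternating sums of restriction maps make $\cL(Y)$ a cochain complex in the index $s$. It depends only on the orbit space and its stabilizer labels.

\begin{theorem}\label{general}
Let a torus $T$ act on a manifold $M$. Then $H_T^*(M;\Z)$ is free over $H^*(BT;\Z)$ if and only if
\begin{itemize}
\item $H^*(M^T;\Z)$ is torsion free, and
\item $H^s(\cL(Y))=0$ for every prime $p$, every $p$-face $Y$ and every $s<\rk Y$.
\end{itemize}
\end{theorem}

The closest earlier result is the quotient criterion of Franz \cite{F17}. It covers all syzygies, but it uses real coefficients, assumes connected stabilizers, and is applied after blowing up $M$ to a locally standard manifold.

In low complexity, much less has to be checked. Let $\Delta(Y)$ be the cell complex with one $(|I|-1)$-simplex for each $I\neq\emptyset$ and each component of $Y^I$. The Mayer--Vietoris spectral sequence gives natural maps $\kappa_i\colon \tilde H^{i-1}(\Delta(Y);\Z_p)\to H^i(Y^*,Y_{\sing}^*;\Z_p)$.

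\begin{theorem}\label{low}
Let $T^r$ act on an oriented manifold $M$ of dimension $2n$, where $n-r\leq 2$. Then $H^{\odd}(M;\Z)=0$ if and only if, for every prime $p$ and every $p$-face $Y$,
\begin{itemize}
\item $\Delta(Y)$ is $(\rk Y-2)$-acyclic over $\Z_p$, and
\item $\kappa_i$ is bijective for $i\leq \rk Y+1$.
\end{itemize}
These conditions are necessary in every complexity. For each value $n-r\geq 3$ they are not sufficient, even for $2$-independent actions.
\end{theorem}

We work one prime at a time, with the stratification by the subgroups of order $p$, as in \cite{FP11,AFP21}. Smith theory is used as in \cite[Section 8]{W24}. The main tool is Duflot's splitting of Gysin sequences \cite{D83}, which has been combined with local cohomology before by Symonds \cite{S10} and Cameron \cite{C17}.

After the preliminaries, we prove Theorem \ref{general} in Section \ref{seccrit}. Section \ref{sectech} contains two lemmas on manifolds whose faces have no odd cohomology. The sufficient conditions are proved in Section \ref{secsuff} and the necessary ones in Section \ref{secnec}. Examples follow in Section \ref{secex}, and the appendix supplies the proofs of two standard facts.

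\section{Preliminaries}
From now on, $M$ is a closed connected manifold with a smooth effective action of a torus $T$ of dimension $r$. We fix a prime $p$. Unless other coefficients are displayed, cohomology, acyclicity and orientability refer to $\Z_p$. We put $R=H^*(BT)$ and let $G\cong \Z_p^r$ be the maximal $p$-torus of $T$. A space is \emph{$k$-acyclic} if its reduced homology vanishes in degrees $\leq k$; thus $(-1)$-acyclic means non-empty. By \cite{I83}, $M^*$ is a finite polyhedron, and the images of fixed sets of subgroups are subpolyhedra.

\subsection{Torus actions and \texorpdfstring{$p$}{p}-faces}
\begin{definition}
If $\dim M=2n$, the \emph{complexity} of the action is $c(M)=n-r$. The action is \emph{$j$-independent} if $M^T$ is finite and non-empty, and at each fixed point any collection of at most $j$ weights is linearly independent over $\Q$. It is in \emph{general position} if $r=n-1$ and it is $(n-1)$-independent.
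\end{definition}

We regard a $p$-face $Y$ as a manifold with an effective action of $T/T_Y$, and call it \emph{proper} if $Y\neq M$. Note that $\dim Y^*=\dim Y-\rk Y$. The set $\mathring Y$ consists of the points whose stabilizer in $T/T_Y$ is finite of order prime to $p$. Hence
\[
H^*_T(M,M_{\sing})\cong H^*(M^*,M^*_{\sing})\cong H^*_c(\mathring M^*),
\]
and $H_T^*(U)\cong H^*(U^*)$ for invariant open subsets $U\subset\mathring M$.

There are only finitely many $p$-faces, since only finitely many stabilizers occur. For the same reason, the fixed set of a subtorus is that of its $p^a$-torsion subgroup for large $a$, so its components are $p$-faces.

\begin{lemma}\label{faces}
Let $Y$ be a $p$-face of $M$.
\begin{enumerate}
\item The $p$-faces of $Y$ are the $p$-faces of $M$ contained in $Y$, and $Y_{\sing}$ is the union of those different from $Y$. The skeleton $M_k$ is the union of the $p$-faces of rank at most $k$.
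\item Let $A\subset B$ be unions of $p$-faces. If $H^i(Z^*,Z^*_{\sing})=0$ for all $p$-faces $Z\subset B$ with $Z\not\subset A$, then $H^i(B^*,A^*)=0$.
\item If $M$ is orientable, then so is $Y$, and $\mathring Y^*$ is an orientable homology manifold.
\item Suppose that $\dim M$ is even and $Y$ contains a fixed point. Then $\dim Y$ is even and $0\leq c(Y)\leq c(M)$. If $M$ is $j$-independent, then so is $Y$, and $c(Y)=0$ whenever $\rk Y<j$ or $\dim Y\leq 2j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every finite $p$-subgroup of $T/T_Y$ is the image of a finite $p$-subgroup of $T$, and $M^H\cap M^{H'}=M^{HH'}$. This gives the first sentence of (1). It also shows that every point $x$ lies in a smallest $p$-face $Z$. Then $x\in\mathring Z$, so $\dim Tx=\rk Z$, and the rest of (1) follows. For (2), attach the faces to $A$ in order of increasing dimension. Each $Z$ is attached along $Z_{\sing}$.

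For odd $p$, the normal bundle of $Y$ has a complex structure. By the slice theorem, $\mathring Y^*$ is then an oriented orbifold whose local groups have order prime to $p$. For $p=2$ the local groups have odd order, so they preserve local orientations. This shows (3).

At a fixed point in $Y$, the normal space of $Y$ is a sum of non-trivial two-dimensional representations. The weights of $Y$ span a space of dimension $\rk Y$, and all the weights span one of dimension $r$. Thus $2\rk Y\leq\dim Y$ and $2(r-\rk Y)\leq \dim M-\dim Y$. In the $j$-independent case we also have $\rk Y\geq \min(j,\frac12\dim Y)$. This proves (4).
\end{proof}

In particular, for an action in general position every proper $p$-face containing a fixed point has complexity zero.

\subsection{Equivariant formality}
\begin{definition}
Let $X$ be a closed $T$-manifold, where $X$ need not be connected and the action need not be effective. We call $X$ \emph{$p$-formal} if $\dim H^*(X)=\dim H^*(X^T)$, and \emph{$p$-even} if $H^{\odd}(X)=0$. It is \emph{equivariantly formal over $\Z$} if $H_T^*(X;\Z)$ is free over $H^*(BT;\Z)$.
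\end{definition}

The first two notions do not change when we divide by the kernel of the action. The following facts are standard; a proof is given in the appendix.

\begin{lemma}\label{formal}
Let $X$ be a closed $T$-manifold.
\begin{enumerate}
\item $X$ is $p$-even if and only if it is $p$-formal and $X^T$ is $p$-even. If $X$ is $p$-formal, respectively $p$-even, then so is every $p$-face, and every $p$-face contains a fixed point.
\item $X$ is $p$-formal if and only if $H_T^*(X)$ is free over $R$ and $X^G$ is $p$-formal.
\item $X$ is equivariantly formal over $\Z$ if and only if $H^*(X^T;\Z)$ is torsion free and $X$ is $p$-formal for all $p$.
\item If $X$ is oriented over $\Z$, then $H^{\odd}(X;\Z)=0$ if and only if $X$ is $p$-even for all $p$.
\end{enumerate}
\end{lemma}

So for oriented $X$ with finitely many fixed points, equivariant formality over $\Z$ means $H^{\odd}(X;\Z)=0$.

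\subsection{Mayer--Vietoris spectral sequences}
Let $\cC$ be the set of subgroups of order $p$ in $T$, ordered in some way. Given vector spaces $D(I)$ for $I\subset \cC$ and compatible maps $D(I)\to D(I')$ for $I\subset I'$, we form the \emph{\v Cech complex} with terms $\bigoplus_{|I|=s}D(I)$, $s\geq 0$. We call it a \emph{cone} if there is a $C\in\cC$ such that $D(I)\to D(I\cup\{C\})$ is bijective for all $I$. Such a complex is the mapping cone of an isomorphism, hence exact.

We write $\cA=\cA(M)$ for the \v Cech complex of $I\mapsto H_T^*(M^I)$, where $M^\emptyset=M$. It is a complex of finitely generated graded $R$-modules, and $\cA^{\bullet,q}$ denotes its part of cohomological degree $q$. The closed cover of $M_{\sing}$ by the $M^C$ gives two first quadrant spectral sequences
\begin{align}
E_1^{s,q}=\cA^{s,q}&\ \Longrightarrow\ H^{s+q}(M^*,M^*_{\sing}),\label{ssT}\\
{}'E_1^{s,q}=\bigoplus_{|I|=s}H^q((M^I)^*)&\ \Longrightarrow\ H^{s+q}(M^*,M^*_{\sing}).\label{ssQ}
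\end{align}
The projection of the Borel construction to the orbit space maps the second to the first. This map is an isomorphism on the limits and on the bottom rows, which are the shifted reduced cochain complex of $\Delta(M)$. The common edge homomorphism is
\[
\kappa_i\colon H^i(\cA^{\bullet,0})=\tilde H^{i-1}(\Delta(M))\to H^i(M^*,M^*_{\sing}).
\]

\begin{lemma}\label{edge}
Suppose that $Y^*$ is $m$-acyclic for every proper $p$-face $Y$. Then $M^*$ is $m$-acyclic if and only if $\kappa_i$ is bijective for $i\leq m$ and injective for $i=m+1$.
\end{lemma}
\begin{proof}
The rows $1,\dots,m$ of \eqref{ssQ} are concentrated in the column $s=0$. So there are exact sequences $0\to\operatorname{coker}\kappa_q\to H^q(M^*)\to\ker\kappa_{q+1}\to 0$ for $1\leq q\leq m$. Moreover, $\kappa_0$ is bijective and $\kappa_1$ is injective.
\end{proof}

\section{Equivariant formality and orbit spaces}\label{seccrit}
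We first show that the cohomology of $\cA$ can be read off from the orbit space. For an invariant open neighborhood $U$ of $M^I$ we have the restriction $H_T^*(U)\to H_T^*(U\cap\mathring M)=H^*((U\cap\mathring M)^*)$. Since $M^I$ has arbitrarily small invariant tubular neighborhoods, the limit over $U$ gives a map of complexes $\cA\to\cL=\cL(M)$.

\begin{lemma}\label{qis}
The map $\cA\to\cL$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $O_d$ be the open set of points $x$ for which $T_x\cap G$ has rank at most $d$, so that $O_0=\mathring M$ and $O_r=M$. Let $\cA_d$ be the \v Cech complex of
\[
I\mapsto\varinjlim_{U\supset M^I}H_T^*(U\cap O_d).
\]
Then $\cA_r=\cA$ and $\cA_0=\cL$. We show that $\cA_d\to\cA_{d-1}$ is a quasi-isomorphism for $1\leq d\leq r$.

The set $O_d\setminus O_{d-1}$ is the disjoint union of the closed submanifolds $N_E=M^E\cap O_d$ of $O_d$, where $E\subset G$ has rank $d$. The normal bundle of $N_E$ contains no non-zero $E$-fixed vector. By Duflot's lemma (Lemma \ref{duflot}), its equivariant Euler class is not a zero divisor on any invariant open subset of $N_E$. The Gysin map followed by restriction to $N_E$ is multiplication by this class, so the Gysin map is injective. We obtain exact sequences
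\[
0\to\bigoplus_{E}H_T^*(U\cap N_E)\to H_T^*(U\cap O_d)\to H_T^*(U\cap O_{d-1})\to 0,
\]
natural in $U$. Here the degrees in the first term are shifted, on each component, by the codimension. Thus $\cA_d\to\cA_{d-1}$ is surjective, and its kernel is the sum over $E$ of the \v Cech complexes of $I\mapsto \varinjlim_{U\supset M^I}H_T^*(U\cap N_E)$.

Fix $E$ and choose $C\in\cC$ with $C\subset E$, so that $N_E\subset M^C$. If $U$ is an invariant open neighborhood of $M^I\cap M^C$, then $U\cup(M\setminus M^C)$ is one of $M^I$, and it has the same intersection with $N_E$. Hence the limits for $I$ and $I\cup\{C\}$ agree. The complex belonging to $E$ is therefore a cone.
\end{proof}

\begin{lemma}\label{above}
We have $H^s(\cA)=0$ for $s>r$.
\end{lemma}
\begin{proof}
Filter $\cA$ by the rank of the subgroup generated by $I$. The associated graded complex is the sum over $E\subset G$ of $H_T^*(M^E)\otimes K(E)$, where $K(E)$ is the cochain complex spanned by the sets $I$ that generate $E$. Let $E$ have rank $d\geq 1$. By Folkman's theorem \cite{F66}, the simplicial complex of non-generating sets of lines in $E$ has reduced cohomology only in degree $d-2$. So $K(E)$ has cohomology only in degree $d$, and this is also true for $d=0$.
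\end{proof}

\begin{theorem}\label{crit}
The manifold $M$ is $p$-formal if and only if $H^s(\cL(Y))=0$ for all $p$-faces $Y$ and all $s<\rk Y$.
\end{theorem}
\begin{proof}
Both conditions pass to $p$-faces. By induction on the dimension and Lemma \ref{qis}, it suffices to prove the following.
\begin{quote}
$(*)$ If all proper $p$-faces are $p$-formal, then $M$ is $p$-formal if and only if $H^s(\cA)=0$ for $s<r$.
\end{quote}
This is trivial for $r=0$, so let $r\geq 1$. By Lemma \ref{formal}(2), the modules $\cA^s$ with $s\geq 1$ are free, and $M$ is $p$-formal exactly when $\cA^0=H_T^*(M)$ is free.

Let $\m=R^{>0}$. A finitely generated graded $R$-module is free if and only if its local cohomology $H^i_\m$ vanishes for $i<r$ (see \cite[Theorems 1.3.3 and 3.5.7]{BH93}). Hence the subcomplex $\cA^{\geq 1}$ has vanishing local hypercohomology in degrees $i\leq r$. It follows that
\[
H^i_\m(\cA)\cong H^i_\m(\cA^0)\qquad\text{for } i<r.
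\]
On the other hand, $\cL^{\bullet,q}=0$ for $q>\dim M$. By Lemma \ref{qis}, the modules $H^s(\cA)$ are thus annihilated by a power of $\m$, which gives $H^i_\m(\cA)\cong H^i(\cA)$ for all $i$. This proves $(*)$.
\end{proof}

Theorem \ref{general} follows from Theorem \ref{crit} and Lemma \ref{formal}(3).

\section{Technical properties of manifolds with \texorpdfstring{$p$}{p}-even faces}\label{sectech}
We give a name to the conditions in Theorem \ref{low}.

\begin{definition}
We call $M$ \emph{cell-like} if $H^s(\cA^{\bullet,0})=0$ for $s<r$ and $\kappa_i$ is bijective for $i\leq r+1$.
\end{definition}

If $M$ is cell-like, Lemma \ref{above} shows that $H^s(\cA^{\bullet,0})=0$ for all $s\neq r$. Consequently every $\kappa_i$ is injective, and $H^i(M^*,M^*_{\sing})=0$ for $i<r$ and for $i=r+1$.

\begin{lemma}\label{parity}
If $M$ is $p$-even, then it is cell-like, and $H^i(M^*,M_{\sing}^*)=0$ unless $i-r$ is even and non-negative.
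\end{lemma}
\begin{proof}
By Theorem \ref{crit} and Lemmas \ref{qis} and \ref{above}, the second page of \eqref{ssT} is concentrated in the column $s=r$. Thus $H^{r+q}(M^*,M^*_{\sing})\cong H^r(\cA^{\bullet,q})$, and for $q=0$ this isomorphism is $\kappa_r$. All $M^I$ are $p$-even, so $\cA^{\bullet,q}=0$ if $q$ is odd or negative.
\end{proof}

The next lemma says that exactness of the bottom row of $\cL$ implies exactness of the top row. The double complex in its proof is a variant of the dihomology argument in \cite{AM25}.

\begin{lemma}\label{top}
Let $M$ be orientable, of even dimension and of complexity $c$. Suppose that all proper $p$-faces are $p$-even.
\begin{enumerate}
\item For $I\neq\emptyset$ we have $L^q(I)=0$ unless $q$ is even and $q\leq 2c$.
\item If $M$ is cell-like, then $H^s(\cL^{\bullet,2c})=0$ for $s\neq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $U_\emptyset=M$. For $I\neq\emptyset$, choose invariant open tubular neighborhoods $U_I$ of $M^I$ such that $U_{I'}\subset U_I$ whenever $I\subset I'$. Radial shrinking identifies $L^q(I)$ with $H^q((U_I\cap\mathring M)^*)$. Since $\dim\mathring M^*=r+2c$, Poincar\'e duality gives
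\begin{equation}\label{PD}
L^q(I)\cong H_c^{r+2c-q}((U_I\cap\mathring M)^*)^\vee .
\end{equation}
Under this isomorphism, restriction is dual to extension by zero.

Let $I\neq\emptyset$. A component $U$ of $U_I$ is the normal bundle $\nu$ of a proper $p$-face $Y$. Compactify it to the sphere bundle
\[
\hat Y=S(\nu\oplus\R)=U\cup Y_\infty,\qquad Y_\infty\cong Y.
\]
The bundle $\nu$ is orientable of positive even rank, and $Y$ is $p$-even. So $\hat Y$ is a closed connected $p$-even manifold, and $T$ acts effectively on it. As $Y_\infty\subset\hat Y_{\sing}$, we have $\hat Y\setminus\hat Y_{\sing}=U\cap\mathring M$. Lemma \ref{parity} for $\hat Y$ and \eqref{PD} now give (1).

For an invariant open set $U\subset M$, let $\cB(U)$ be the \v Cech complex of $J\mapsto H_c^0((U\cap M^J)^*)$. It is the bottom row of the version of \eqref{ssQ} with compact supports. Hence there are edge maps
\[
H^t(\cB(U))\to H_c^t((U\cap\mathring M)^*),
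\]
natural for open inclusions. We claim that for each $I$ the cohomology of $\cB(U_I)$ is concentrated in degree $r$, and that the edge map is bijective in this degree.

For $I=\emptyset$ this holds because $M$ is cell-like. Otherwise take $U$ and $Y$ as above. Since $Y_\infty$ is an equivariant retract of $\hat Y$, the complex $\cB(U)$ embeds into $\cA^{\bullet,0}(\hat Y)$ with quotient the \v Cech complex of $J\mapsto H^0(Y\cap M^J)$. This quotient is a cone, as $Y\subset M^C$ for $C\in I$. The claim thus follows from Lemma \ref{parity} for $\hat Y$.

Now consider the double complex
\[
D^{-s,t}=\bigoplus_{|I|=s}\cB^t(U_I),
\]
whose first differential is the alternating sum of the extension maps. By the claim and \eqref{PD}, its total cohomology in degree $r-s$ is dual to $H^s(\cL^{\bullet,2c})$.

We compute the total cohomology in a second way. The set $U_I\cap M^J$ is a vector bundle over $M^I\cap M^J$. So its compact components are the components $Z$ of $M^J$ that lie in $M^I$. Thus $D$ has a basis of triples $(I,J,Z)$, where $Z$ is a component of $M^J$ and $I$ is a subset of $\cC_Z=\{C\in\cC: Z\subset M^C\}$. For fixed $(J,Z)$, the first differential is that of the augmented chain complex of the full simplex on $\cC_Z$. This complex is exact unless $\cC_Z=\emptyset$, which happens only for $J=\emptyset$ and $Z=M$. So the total cohomology is concentrated in degree $0$, and (2) follows.
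\end{proof}

\section{A sufficient criterion in complexity at most two}\label{secsuff}
\begin{theorem}\label{suff}
Let $M$ be orientable, of even dimension and of complexity $c\leq 2$. If every $p$-face is cell-like, then $M$ is $p$-even.
\end{theorem}
\begin{proof}
A cell-like face $Y$ of positive rank has $\Delta(Y)\neq\emptyset$, so it contains a smaller $p$-face. Hence every $p$-face contains a fixed point. By Lemma \ref{faces}, all $p$-faces are orientable, of even dimension and of complexity $0$, $1$ or $2$. By induction we may assume that the proper ones are $p$-even.

If $r=0$, then $\dim M\leq 4$, and being cell-like means $H^1(M)=0$. So $M$ is $p$-even by Poincar\'e duality.

Let $r\geq 1$. Then $M^T$ is $p$-even. By Lemma \ref{formal}(1) and $(*)$, we have to show that the terms
\[
E_2^{s,q}=H^s(\cA^{\bullet,q})=H^s(\cL^{\bullet,q})
\]
of \eqref{ssT} vanish for $s<r$. This holds for $q=0$ by assumption, and for $q=2c$ by Lemma \ref{top}(2). For $q>2c$ and $q=2c-1$, the whole row $\cL^{\bullet,q}$ is zero. Indeed, Lemma \ref{top}(1) takes care of $I\neq\emptyset$, and $L^q(\emptyset)$ is dual to $H^{r+2c-q}(M^*,M^*_{\sing})=0$. This finishes the cases $c=0$ and $c=1$.

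Let $c=2$. By Lemma \ref{top}(1), the row $q=1$ is concentrated in the column $s=0$. It remains to consider $E_2^{0,1}$ and $E_2^{s,2}$ with $s<r$. No differential hits these terms, because $E_2^{s-2,3}$, $E_2^{s-3,4}$ and all higher rows vanish. No differential leaves them either: $E_2^{s+2,1}=0$, and no differential hits the bottom row since all $\kappa_i$ are injective. So these terms survive to $E_\infty$. They have total degree at most $r+1$, and in these degrees $\kappa_i$ is surjective. Hence they are zero.
\end{proof}

For $r$-independent actions, the criterion can be stated without $\Delta(Y)$.

\begin{corollary}\label{indep}
Let $M$ be orientable, $r$-independent and of complexity at most $2$. Suppose that every $p$-face $Y$, of rank $d$ say, has the following properties.
\begin{itemize}
\item $Y$ contains a fixed point.
\item $Y^*$ is $(d+1)$-acyclic.
\item If $c(Y)>0$, then $Y_{d-1}^*$ is $(d-2)$-acyclic.
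\end{itemize}
Then $M$ is $p$-even.
\end{corollary}
\begin{proof}
For $r=0$ the manifold is a point, so let $r\geq 1$. The hypotheses pass to $p$-faces, so we may assume that all proper ones are $p$-even. They are then cell-like by Lemma \ref{parity}. By Theorem \ref{suff}, it suffices to show that $M$ is cell-like.

A $p$-face $Y$ of rank $d<r$ has complexity zero by Lemma \ref{faces}(4). Then $\dim Y^*=d$, so $Y^*$ is acyclic. Thus the orbit spaces of all $p$-faces are $(r+1)$-acyclic, and Lemma \ref{edge} shows that $\kappa_i$ is bijective for $i\leq r+1$. It remains to prove that $H^i(M^*,M^*_{\sing})=0$ for $i<r$.

If $c(M)>0$, we use the exact sequence
\[
H^{i-1}(M_{\sing}^*,M_{r-1}^*)\to H^i(M^*,M^*_{\sing})\to H^i(M^*,M_{r-1}^*).
\]
For $i<r$, the right term vanishes by hypothesis. The left term vanishes by Lemma \ref{faces}(2) and Lemma \ref{parity}, applied to the proper $p$-faces of rank $r$.

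If $c(M)=0$, then Lemma \ref{top}(1) shows that for $q\geq 1$ the $q$-th row of the second page of \eqref{ssT} consists only of $E_2^{0,q}=H^q(\mathring M^*)$. For $1\leq q\leq r$ this term vanishes, because $\kappa_q$ is surjective and $\kappa_{q+1}$ is injective. Since $\dim\mathring M^*=r$, Poincar\'e duality gives $H_c^i(\mathring M^*)=0$ for $i<r$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Fix $p$. By condition (1), the proper $p$-faces contain fixed points and have acyclic orbit spaces. They have complexity zero by Lemma \ref{faces}(4). Since $r=n-1$, conditions (2) and (3) imply the hypotheses of Corollary \ref{indep} for $Y=M$. So $M$ is $p$-even for all $p$, and $H^{\odd}(M;\Z)=0$.
\end{proof}

\begin{remark}
For large $p$, the $p$-faces are just the components of the fixed sets of subtori, and the finitely many spaces involved have the same Betti numbers over $\Z_p$ and $\Q$. So Corollary \ref{indep} also holds over $\Q$, with these components in place of the $p$-faces. This removes the assumption of connected stabilizers from the rational version of the formality criterion in \cite{AM25}.
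\end{remark}

\section{Necessary conditions for equivariant formality}\label{secnec}
\begin{theorem}\label{nec}
Let $M$ be $p$-even.
\begin{enumerate}
\item $H^i(M_k^*,M_{k-1}^*)=0$ unless $i-k$ is even and non-negative.
\item If the action is $j$-independent, $j\geq 1$, then $M^*$ is $(j+1)$-acyclic and $M_k^*$ is $\min(k-1,j+1)$-acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
All $p$-faces are $p$-even. Applying Lemma \ref{parity} to those of rank $k$, we get (1) from Lemma \ref{faces}(1) and (2).

For (2), we may assume by induction that the orbit spaces of all proper $p$-faces are $(j+1)$-acyclic. Since $M$ is cell-like, $\kappa_i$ is bijective for $i\leq r+1$ and injective for all $i$. By Lemma \ref{edge}, $M^*$ is $(\min(j,r)+1)$-acyclic. This is the claim if $r\geq j$. If $r<j$, then $c(M)=0$ and $\dim M^*=r$, so $M^*$ is acyclic. Finally, (1) gives $H^i(M^*,M_k^*)=0$ for $i\leq k$, and the statement about $M_k^*$ follows from the sequence of this pair.
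\end{proof}

In particular, the conditions of Corollary \ref{indep} are also necessary.

\begin{proof}[Proof of Theorem \ref{acyclic}]
Theorem \ref{nec} applies to all primes. The integral cohomology groups in question are finitely generated, and $p$-torsion would give non-zero $\Z_p$-cohomology in two consecutive degrees. So the assertions follow from the universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Fix $p$. A proper $p$-face $Y$ is $p$-even and contains a fixed point. It is $(n-1)$-independent and of complexity zero, so $\dim Y^*\leq n-1$. By Theorem \ref{nec}, $Y^*$ is $n$-acyclic, hence acyclic. This is condition (1).

Theorem \ref{acyclic} with $j=n-1$ gives condition (2), and shows that $M^*$ is $n$-acyclic over $\Z$. We have $\dim M^*=n+1$ and $\dim M^*_{\sing}\leq n-1$. Moreover $\mathring M$ is connected, because $M_{\sing}$ has codimension at least two. So $H^{n+1}(M^*)\cong H_c^{n+1}(\mathring M^*)\cong\Z_p$. The free abelian group $H_{n+1}(M^*;\Z)$ therefore has rank one, which proves (3).
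\end{proof}

The following lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
In the situation of Theorem \ref{main}, let $H^{\odd}(M;\Z)=0$. Then $M^*$ is a topological manifold. It is homeomorphic to $S^{n+1}$ if $M$ is simply connected.
\end{lemma}
\begin{proof}
The orbit space of a linear action of $T^{n-1}$ on $\C^n$ in general position is homeomorphic to $\R^{n+1}$ \cite{A18}. So $M^*$ is a manifold near the fixed points. Let $x\in M$ be arbitrary, and put $H=T_x$.

Suppose that $\dim H>0$, and let $Y$ be the component through $x$ of the fixed set of the identity component of $H$. For each prime $p$, it is a proper $p$-face, and it contains the smallest $p$-face $Y_p$ through $x$. Both have rank $\dim Tx$ and complexity zero, so $Y_p=Y$. Thus $H/T_Y$ has order prime to every $p$, that is, $H=T_Y$. The points of $Y$ with stabilizer $T_Y$ are dense in $Y$ and have isomorphic slice representations. Some of them are close to a fixed point, so $M^*$ is a manifold near the image of $x$.

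Suppose that $H$ is finite, and let $V\cong\R^{n+1}$ be the slice at $x$. Let $H_p$ be a non-trivial Sylow subgroup of $H$. The component of $M^{H_p}$ through $x$ is a proper $p$-face of rank $n-1$, so it has codimension two. Hence $H_p$ acts on $V$ by rotations of an $H$-invariant plane $P_p$, and trivially on its orthogonal complement. Let $p\neq p'$ with $p$ odd. Then $H_p$ acts on $P_{p'}$ either trivially or without non-zero fixed vectors, so $P_p$ and $P_{p'}$ are orthogonal or equal. Thus $H$ is a product of rotation groups of mutually orthogonal planes, and $V/H$ is homeomorphic to $V$.

If $M$ is simply connected, then so is $M^*$ \cite[Corollary II.6.3]{B72}. It is then a homotopy sphere, and the topological Poincar\'e conjecture applies.
\end{proof}

\section{Examples}\label{secex}
We first show that the requirement on fixed points in Theorem \ref{main} can be neither extended to all closed subgroups nor dropped. Related examples in dimension six can be found in \cite{GKZ22}.

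\begin{example}\label{ex1}
Let $n\geq 3$, and let $(a,b)$ be $(2,3)$ or $(2,2)$. The torus
\[
T=\{t\in T^n: t_1^at_2^bt_3\cdots t_n=1\}
\]
acts in general position on the unit sphere $\Sigma\subset\C^n\oplus\R$. It contains $K=\mu_a\times\mu_b$, where $\mu_a$ and $\mu_b$ are the groups of roots of unity in the first and second coordinate. Let $K$ act coordinatewise on $S^{n+1}\subset\C^2\oplus\R^{n-2}$, and put $N=T\times_K S^{n+1}$. Then $N^*\cong S^{n+1}$. The orbit spaces of $N^{\mu_a}$ and $N^{\mu_b}$ are $(n-1)$-spheres, and they meet in $(N^K)^*\cong S^{n-3}$.

Both $\Sigma$ and $N$ contain orbits with stabilizer $\mu_a$ and orbits with stabilizer $\mu_b$, with slice $\C\oplus\R^{n-1}$ in each case. In each of the two manifolds, take a closed tube around one orbit of each kind, and join the two tubes by a handle $T\times D^n\times[0,1]$ in the free part. The two resulting submanifolds are equivariantly diffeomorphic, and their orbit spaces are balls. Remove their interiors and glue along the boundaries. We obtain an orientable manifold $M$ with an action in general position.

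The orbit space $M^*=\Sigma^*\# S^{n+1}$ is a homology sphere, and $M_{n-2}=\Sigma_{n-2}$. The orbit spaces of $M^{\mu_a}$ and $M^{\mu_b}$ are connected sums of a disk and a sphere, hence acyclic. Every other component of the fixed set of a non-trivial subgroup is either an unchanged component from $\Sigma$ or a component of $N^K$.

For $(a,b)=(2,3)$, the components of $N^K$ are not $p$-faces for any $p$. So Theorem \ref{main} gives $H^{\odd}(M;\Z)=0$. However, these components of $M^{\Z_6}$ contain no fixed point, and the stabilizers $\Z_2$ and $\Z_3$ occur arbitrarily close to them.

For $(a,b)=(2,2)$ and $n=3$, the set $N^K$ consists of two orbits. All homological conditions of Theorem \ref{main} hold. But two $2$-faces contain no fixed point, so $H^{\odd}(M;\Z)\neq 0$.
\end{example}

The bound on the complexity in Theorem \ref{suff} is sharp.

\begin{example}\label{ex2}
Let $c\geq 3$. Let $T=T^2$ act on the unit sphere $\Sigma\subset\C^{c+2}\oplus\R$ with weights $(1,i)$, $0\leq i\leq c+1$. This action is effective, $2$-independent and of complexity $c$. Put $B=S^4\times S^{2c-2}$, so that $\dim B=\dim\Sigma^*$. Let $M$ be the equivariant connected sum of $\Sigma$ and $T\times B$ along a free orbit.

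For every prime $p$, the manifolds $M$ and $\Sigma$ have the same proper $p$-faces. The collapse $M^*=\Sigma^*\# B\to\Sigma^*$ induces an isomorphism on the cohomology relative to the singular set in degrees $\leq 3$, and it is compatible with the maps $\kappa_i$. By Lemma \ref{parity} for $\Sigma$ and its faces, all $p$-faces of $M$ are cell-like.

On the other hand, $M$ contains the invariant open set $T\times(B\setminus D)$, where $D$ is a closed disk. Extension by zero gives an $R$-linear map $H_c^*(B\setminus D)\to H_T^*(M)$ with finite-dimensional source. It is non-zero in degree $4$, as one sees by restricting to $T\times S^4\times\{pt\}$. So $H_T^*(M)$ has $R$-torsion, and $M$ is not $p$-even.
\end{example}

Theorem \ref{low} now follows from Lemma \ref{formal}, Lemma \ref{parity}, Theorem \ref{suff} and Example \ref{ex2}.

\section{Appendix}
\subsection{Duflot's lemma}
The following goes back to \cite{D83}. We include the proof because we need it for $T$-equivariant cohomology.

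\begin{lemma}\label{duflot}
Let $E\subset G$ act trivially on a connected $T$-manifold $N$, and let $\nu$ be a $T$-vector bundle over $N$ with $\nu^E=0$. Then $\nu$ is orientable, and its equivariant Euler class $e$ is not a zero divisor in $H_T^*(N)$.
\end{lemma}
\begin{proof}
For odd $p$, the $E$-isotypical subbundles of $\nu$ have invariant complex structures, which gives the orientation. The multiplication $E\times T\to T$ induces a ring homomorphism
\[
\mu\colon H_T^*(N)\to H^*_{E\times T}(N)=H^*(BE)\otimes H_T^*(N).
\]
It is injective, as restriction to $\{1\}\times T$ is a left inverse. Filter the target by the degree in the second factor. The lowest term of $\mu(e)$ is $e_0\otimes 1$, where $e_0$ is the Euler class of the $E$-representation on a fiber. This is a product of non-zero linear forms in a polynomial ring over which $H^*(BE)$ is free. So $e_0$ is not a zero divisor. For $x\neq 0$, the lowest terms of $\mu(e)$ and $\mu(x)$ thus have non-zero product, and $ex\neq 0$.
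\end{proof}

\subsection{Betti numbers and formality}
\begin{proof}[Proof of Lemma \ref{formal}]
Write $b(X)=\dim H^*(X)$. We use the Smith inequality $b(X^H)\leq b(X)$ for finite $p$-groups $H$, the equality $\chi(X)=\chi(X^T)$ and the localization theorem; see \cite{B72,AP93}.

(1) Since $X^T$ is the fixed set of a finite $p$-subgroup, we have
\[
\chi(X)=\chi(X^T)\leq b(X^T)\leq b(X^H)\leq b(X)
\]
for every finite $p$-subgroup $H$. Likewise $b(Y^T)\leq b(Y)$ for each component $Y$ of $X^H$. A space is $p$-even exactly when $b=\chi$, and all assertions follow.

(2) The rank of $H_T^*(X)$ over $R$ is at most $b(X)$. If equality holds, then the Serre spectral sequence of the Borel fibration collapses, and $H_T^*(X)$ is free. Conversely, if it is free, then iterated Gysin sequences give $H^*(X)\cong H_T^*(X)\otimes_R\Z_p$, so equality holds. By the Leray--Hirsch theorem for the $T/G$-bundle between the Borel constructions, $H_G^*(X)$ is a sum of $2^r$ shifted copies of $H_T^*(X)$. The localization theorem for $G$ shows that $H_G^*(X)$ has rank $2^rb(X^G)$ over $R$. So $H_T^*(X)$ is free if and only if $b(X)=b(X^G)$. Now use $b(X^T)\leq b(X^G)\leq b(X)$.

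(3) Write $b_\Q$ for the total rational Betti number. If $H_T^*(X;\Z)$ is free, the Gysin sequences show that $H^*(X;\Z)$ is free of the same rank, which is $b_\Q(X^T)$ by localization. So $b(X)=b_\Q(X^T)\leq b(X^T)\leq b(X)$ for all $p$, which gives both conditions. Conversely, the two conditions imply $b(X)=b_\Q(X^T)$ for all $p$. Then $H^*(X;\Z)$ is torsion free of rank $b_\Q(X^T)$. The rational Serre spectral sequence collapses, hence so does the integral one, and $H_T^*(X;\Z)$ is free.

(4) If $H^{\odd}(X;\Z)=0$, then every component of $X$ has even dimension, and $H^*(X;\Z)$ is torsion free by Poincar\'e duality. Both implications now follow from the universal coefficient theorem.
\end{proof}

\end{document}
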